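# Stable Vortices of Borromean Super-counterfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the energetically stable vortices of the tensor field theory of an $N$-component Borromean super-counterfluid. The number of stable vortex flavors, previously given as $N$, is $2^{N-1}-1$: there is one for each way of dividing the components into two groups. The two counts differ for every $N\ge4$. We work with the full nonlinear theory, without permutation symmetry or an ansatz. We prove that every stable planar configuration is a ground state or a single axisymmetric vortex of one of these flavors, and that every flavor occurs. In a range of couplings that includes equal chemical potentials, each vortex is unique up to symmetries. We also find the line tensions and the optimal decay channel of an arbitrary topological charge.

*Introduction.* In a super-counterfluid (SCF), the components of a mixture move against each other without dissipation while their common superflow is blocked [1]. The Borromean case, $N\ge3$ [2], is distinguished by having more stable vortex flavors than Goldstone modes. Babaev and Svistunov [3] identified elementary vortices as objects that minimize the energy in their topological sector and so cannot decay, and counted exactly $N$ of them. Kuklov, Radzihovsky, and Svistunov [4] built a dynamical field theory for this state and gave the same count, but did not construct its vortex solutions.

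Vortex energetics has been studied in the phase-only (London) approximation. Golic *et al.* found that unlike elementary vortices attract [5], and related the number of lowest-energy vortices to lattice kissing numbers [6]. Melnikovsky [7] found the stable charges of a superfluid with two modes and drag. The lattice geometry underlying such counts is due to Voronoi and to Conway and Sloane [8].

For a single complex field, the stable planar solutions were classified by Shafrir, Sandier, and Mironescu [9–11]. Symmetry of minimizers in a disc [12,13] and with a magnetic field [14] was proved only recently. For several fields, there are results on two-component compound vortices [15] and on the asymptotic splitting of defects [16]. None of these works classifies the vortices of the Borromean theory, whose fields are phase-locked and include components that do not wind but are depleted in the core.

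In this Letter, we give that classification. The $N$ known vortices exist, but for $N\geq4$ they are not the whole list. There are 7 stable flavors for $N=4$, 15 for $N=5$, and 31 for $N=6$.

*Model and main result.* The fields of Ref. [4] are $\psi_{\alpha\beta}=\psi_{\beta\alpha}^*$, with $\alpha\neq\beta$. We write $e$ for a pair $\alpha<\beta$ and $T$ for a triple $\{\alpha\beta\gamma\}$. The grand canonical energy density is

$$\mathcal H=\sum_e\frac{\Lambda_e}{2}|\nabla\psi_e|^2+W,\qquad W=V-\min V,\tag{1}$$

$$V=\sum_e\Big(m_e|\psi_e|^2+\frac{U_e}{2}|\psi_e|^4\Big)-2\sum_T g_T\,{\rm Re}\,\psi_{\alpha\beta}\psi_{\beta\gamma}\psi_{\gamma\alpha},\tag{2}$$

with arbitrary $\Lambda_e,U_e,g_T>0$. In Ref. [4], $m_{\alpha\beta}=\lambda_\beta-\lambda_\alpha$ is a difference of chemical potentials. We allow any real $m_e$. Stationary fields obey

$$\frac{\Lambda_{\alpha\beta}}2\Delta\psi_{\alpha\beta}=(m_{\alpha\beta}+U_{\alpha\beta}|\psi_{\alpha\beta}|^2)\psi_{\alpha\beta}-\sum_{\gamma\ne\alpha,\beta} g_{\alpha\beta\gamma}\psi_{\alpha\gamma}\psi_{\gamma\beta}.\tag{3}$$

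Let $v(a)$ be $V$ restricted to nonnegative amplitudes $a_e$, and let $\Phi_T$ be the phase of the triple product. Then

$$V=v(|\psi|)+2\sum_Tg_T|\psi_{\alpha\beta}\psi_{\beta\gamma}\psi_{\gamma\alpha}|(1-\cos\Phi_T).\tag{4}$$

Our one assumption is that the system is in a nondegenerate Borromean state: *$v$ has a unique minimizer $\rho$, all $\rho_e>0$, and the Hessian of $v$ at $\rho$ is positive definite.* The ground states then form the torus $\mathcal M$ of fields

$$\Psi[\theta]_{\alpha\beta}=\rho_{\alpha\beta}e^{i(\theta_\alpha-\theta_\beta)}.$$

On bounded sets, $W$ is bounded above and below by constant multiples of ${\rm dist}^2(\psi,\mathcal M)$.

A topological charge is a winding vector $n\in\mathbb Z^N$ modulo $(1,\dots,1)$. Put $n_{\alpha\beta}=n_\alpha-n_\beta$ and

$$\kappa_e=\pi\Lambda_e\rho_e^2,\qquad Q(n)=\sum_e\kappa_en_e^2,\qquad \tau(n)=\sum_e\kappa_e|n_e|.\tag{5}$$

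For a nonempty proper subset $S$ of components, let $1_S$ be its indicator vector and $\kappa_S=Q(1_S)=\tau(1_S)$. A pair is *crossing* if exactly one of its members lies in $S$.

We call a field in $H^1_{\rm loc}(\mathbb R^2)$ *stable* if no compactly supported change, however large, lowers its energy. Nothing is assumed at infinity. Let $(r,\vartheta)$ be polar coordinates, and let $E(R)$ be the energy in the disc $B_R$.

**Theorem.**

(i) *A stable field is either a constant in $\mathcal M$, or tends to $\mathcal M$ at infinity with charge $n=1_S$ for some $S$. In the second case,*

$$E(R)=\kappa_S\ln R+{\rm const}+o(1),\qquad \int W\,d^2r=\kappa_S/2.\tag{6}$$

(ii) *Up to a translation and a global $[\mathrm U(1)]^N$ rotation, such a vortex has the form*

$$\psi_e=f_e(r)e^{in_e\vartheta},\tag{7}$$

*where $f_e$ is nondecreasing, positive for $r>0$, and tends to $\rho_e$.*

(iii) *Every $S$ is realized by a stable vortex.*

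(iv) *If all $m_e\le0$, the profiles $f_e$ are uniquely determined by $S$.*

The complement of $S$ gives the antivortex, so there are $2^{N-1}-1$ flavors. Applying stability slice by slice shows that the corresponding straight lines are also stable in three dimensions. Below, $c$ and $C$ denote positive constants independent of $R$.

*Ground state.* We first check the assumption in two basic regimes. Critical points of $v$ satisfy $m_ea_e+U_ea_e^3=\sum g\,a_{e'}a_{e''}$, summed over the triples containing $e$. The Hessian $H$ of $v$ at $\rho$ has nonpositive off-diagonal entries, and

$$(H\rho)_e=2\rho_e(U_e\rho_e^2-m_e).$$

It is therefore positive definite whenever $m_e<U_e\rho_e^2$ for all $e$.

Suppose all $m_e\le0$. A minimizer has no vanishing amplitudes, since raising these to $\epsilon$ gains at least order $\epsilon^3$ and costs order $\epsilon^4$. If $a,a'$ are positive critical points and $t=\max_e a_e/a'_e>1$, the equation for the maximizing pair gives $t^3U_ea_e'^3\le t^2U_ea_e'^3$, which is impossible. So the assumption holds.

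For permutation-symmetric couplings, set $G=(N-2)g$. The inequality $3a_1a_2a_3\le a_1^3+a_2^3+a_3^3$ reduces the problem to minimizing $ma^2+Ua^4/2-2Ga^3/3$. The ordered phase is $m<2G^2/9U$. There $\rho>2G/3U$, so the assumption holds throughout that phase. In both regimes it persists under small changes of all couplings.

We will also need a truncation inequality. The mixed second derivatives of $v$ are nonpositive, so $v(a\wedge\rho)+v(a\vee\rho)\le v(a)+v(\rho)$, where $\wedge$ and $\vee$ are the componentwise minimum and maximum. Hence

$$V(\psi)\ge v(|\psi|)\ge v(|\psi|\wedge\rho).\tag{8}$$

*Energy growth.* A stable field solves (3), so it is real analytic by elliptic regularity. The function $y=\sum_e\Lambda_e|\psi_e|^2$ obeys $\Delta y\ge cy^2-C$. The Keller–Osserman estimate then bounds $\psi$, and interior elliptic estimates bound its derivatives. These bounds depend only on the couplings.

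Let $K_r$ and $K_\vartheta$ be the radial and angular parts of the gradient energy density. The virial (Pohozaev) identity reads

$$2\int_{B_R}W=R\oint_{\partial B_R}(K_\vartheta-K_r+W).\tag{9}$$

We now show that $E(R)\le C\ln R$ for $R\ge2$, extending Sandier's scalar result [10]. On $\partial B_R$, put $\ell=\oint|\nabla\psi|$. Both $\ell$ and $E'(R)$ are at most $C\sqrt{RE'(R)}$, the latter because $E'(R)\le CR$.

On this circle define $\theta_N=0$ and

$$\theta_\alpha=\chi(|\psi_{\alpha N}|/\rho_{\alpha N})\arg\psi_{\alpha N}.$$

Here $\chi$ rises smoothly from 0 to 1 on $[1/4,1/2]$, and $\arg$ takes values in $[\varphi_0,\varphi_0+2\pi)$. Averaged over $\varphi_0\in[0,2\pi)$, the number of jumps of $\theta$ is at most $C\ell$. For a suitable $\varphi_0$, then, $\theta$ is bounded and has total variation at most $C\ell$. Also $|\psi-\Psi[\theta]|^2\le CW$.

Let $\Theta$ be the harmonic extension of $\theta$ into $B_R$. On a circle of radius $r<R$, we have $|\nabla\Theta|\le C/(R-r)$. The variation of $\Theta$ on that circle is at most $C\ell$, and the radial and angular parts of $\oint|\nabla\Theta|^2$ are equal. Thus $\oint|\nabla\Theta|^2\le C\ell/(R-r)$, and $\Psi[\Theta]$ has energy at most $C\ell\ln R$ in $B_{R-1}$.

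The first absolute moment of the Poisson kernel gives

$$R\int|\Theta(R-1,\vartheta)-\theta(\vartheta)|^2d\vartheta\le C\ell\ln R.$$

Linear interpolation from $\Psi[\Theta]$ to $\psi$ across $R-1<r<R$ therefore costs at most $C(E'+\ell\ln R)$. Stability implies

$$E(R)\le C\sqrt{RE'(R)}\,\ln R.\tag{10}$$

Wherever $E>0$, this says $-(1/E)'\ge c/(R\ln^2R)$. Integrating from $R$ to infinity gives $E(R)\le C\ln R$.

Consequently $RE'(R)$ is bounded along a sequence of radii tending to infinity, and (9) gives $\int W<\infty$. Since $W(\psi)$ is Lipschitz, $\psi$ tends to $\mathcal M$ at infinity. The windings on large circles then add to zero around each triple, so they define a charge $n$.

*Selection of charges.* On a large circle, Cauchy–Schwarz gives

$$\int|\partial_\vartheta\psi_e|^2d\vartheta\ge\frac{(2\pi n_e)^2}{\int|\psi_e|^{-2}d\vartheta}.$$

It follows that

$$E'(r)\ge \frac{Q(n)}r-h(r),\qquad h(r)=\frac Cr\int\sqrt W\,d\vartheta.\tag{11}$$

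Because $\int W<\infty$, a second use of Cauchy–Schwarz shows that $h$ is integrable at infinity.

For an upper bound we need an interpolation. On a large circle $r=R$, write

$$\psi=\Psi[n\vartheta+\theta^0+\varphi(\vartheta)]+\zeta(\vartheta).$$

Here $\theta^0$ is constant, $\varphi$ has zero mean, $\varphi_N=0$, and the phases of the components $\alpha N$ of $\Psi$ match those of $\psi$. Then $|\zeta|^2\le CW$. Multiply $\varphi$ and $\zeta$ by a linear function of $r$ that equals 1 at $R$ and 0 at $R/2$ (or at $2R$). This connects $\psi$ to $\Psi[n\vartheta+\theta^0]$ across an annulus with energy

$$Q(n)\ln2+O(\eta+\eta^2),\qquad \eta^2=\int\big(|\varphi'|^2+|\zeta'|^2+R^2|\zeta|^2\big)d\vartheta.\tag{12}$$

The quantity $\eta$ is bounded whenever $RE'(R)$ is bounded.

Normalize $\min_\alpha n_\alpha=0$ and decompose $n$ into its level sets:

$$n=\sum_{j\ge1}1_{S_j},\qquad S_j=\{\alpha:n_\alpha\ge j\}.\tag{13}$$

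Exactly $|n_e|$ of these sets are crossed by the pair $e$, so $\sum_j\kappa_{S_j}=\tau(n)$.

Inside $B_{R/2}$, place point vortices of charges $1_{S_j}$ at distinct positions proportional to $R$. Add a smooth function of $\mathbf r/R$ to the phases to match the boundary values, and cut off the amplitudes within unit distance of each point. This field has energy $\tau(n)\ln R+O(1)$.

Stability and (12) now give $E(R)\le\tau(n)\ln R+C$ along our sequence of radii. Comparison with (11) yields

$$\sum_e\kappa_e\big(n_e^2-|n_e|\big)\le0.\tag{14}$$

Every term is nonnegative, so $|n_e|\le1$ for every pair. Hence $n=0$ or $n=1_S$, and $Q(n)=\tau(n)$.

The nonnegative function $E'-Q/r+h$ now has a finite integral at infinity. Therefore $E(R)-Q\ln R$ converges, and there are radii $R_k\to\infty$ with $R_kE'(R_k)\to Q$.

On these circles $|\psi_e|\to\rho_e$ uniformly, so uniform winding alone accounts for the limit $Q$. The remaining nonnegative contributions must vanish: $R_k\oint(K_r+W)\to0$, and the angular derivatives of $|\psi_e|$ and of $\arg\psi_e-n_e\vartheta$ tend to zero in $L^2(d\vartheta)$. In particular, $\eta\to0$.

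Equation (9) now gives $2\int W=Q$. If $n=0$, then $W\equiv0$, so $\psi$ is bounded and harmonic, hence constant. This proves (i).

*Rearrangement of a winding component.* Symmetrizing the amplitude of a vortex lowers its amplitude-gradient energy but may raise its phase energy. We need to know that the first effect dominates. The strategy of combining rearrangement with a quantitative Pólya–Szegő inequality is that of Murakami's work on the magnetic vortex [14]. We claim no priority for the scalar inequality below, but prove it in the form we need.

Let $u$ be smooth on $\overline{B_R}$, equal to $e^{i\vartheta}$ on the boundary, and nonzero almost everywhere. Extend it by $e^{i\vartheta}$ outside. Put $a=\min(|u|,1)$ and $w=|\nabla\arg u|$. Let $f(r)$ be the nondecreasing radial rearrangement of $a$. It is Lipschitz, vanishes only at $r=0$, and equals 1 for $r\ge R$.

By Sard's theorem, almost every $t\in(0,1)$ is a regular value of $a$. For such $t$, let $\{a\le t\}$ have area $\pi x^2$ and perimeter $2\pi p$. Then $t=f(x)$, and $p\ge x$ by the isoperimetric inequality. Define

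$$D(t)=\oint_{a=t}|\nabla a|-2\pi(2p-x)f'(x).\tag{15}$$

Since $\oint_{a=t}|\nabla a|^{-1}=2\pi x/f'(x)$, Cauchy–Schwarz gives $D\ge2\pi f'(p-x)^2/x\geq0$. Moreover, $D(t)=0$ only if $\{a\le t\}$ is a disc and $|\nabla a|$ is constant on its boundary. We claim that

$$\int_{B_R}\big(|\nabla a|^2+a^2w^2\big)\ge\int_{B_R}\Big(f'^2+\frac{f^2}{r^2}\Big)+\int_0^1D\,dt.\tag{16}$$

The coarea formula gives

$$\int|\nabla a|^2=\int_{B_R}f'^2+\int_0^1D\,dt+4\pi\int_0^R(p-x)f'^2dx.$$

It therefore suffices to prove

$$\int_{B_R}\Big(a^2w^2-\frac{f^2}{r^2}\Big)\ge-4\pi\int_0^R(p-x)f'^2dx.\tag{17}$$

The first step is a version of the Jerrard–Sandier growth construction [17], with convex sets in place of discs. Replace the components of $\{a\le t\}$ by their convex hulls. Whenever two sets meet, replace them by the hull of their union. Neither operation increases the total perimeter; for the second this follows from Cauchy's mean-width formula.

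The total winding is 1, so one of the resulting disjoint sets has nonzero winding. Expand it through its parallel sets at unit speed. When it touches another set, merge as before and again choose a set of nonzero winding.

At time $\sigma$ the moving curve has length at most $2\pi(p+\sigma)$, and $\oint w\ge2\pi$ on it. The curves are disjoint and lie in $\{a>t\}$. Writing $z_+=\max(z,0)$, we obtain, for every $s>0$,

$$\int_{a>t}(w-s)_+\ge2\pi\int_p^\infty(1-sy)_+dy\ge\int_{r>x}\Big(\frac1r-s\Big)_+-2\pi(p-x).\tag{18}$$

The second step superposes these inequalities. Set

$$q=f^2/r,\qquad b=(q')_+,\qquad \delta=(-q')_+/q.$$

From $q'=2ff'/r-f^2/r^2=f'^2-(f'-f/r)^2$ we get

$$b\le f'^2,\qquad b\le 2ff'/r,\qquad \delta\le1/r.\tag{19}$$

Let $P(x,y)=\exp(-\int_x^y\delta)$ for $y\ge x$, and $P=1$ for $y\le x$. Since $q'=b-\delta q$ and $q(0^+)=0$,

$$q(r)=\int_0^rb(x)P(x,r)\,dx.$$

Because $\delta=1/r$ for $r>R$, the function $s\mapsto P(x,1/s)$ is the distribution function of a probability measure $\nu_x$ on $s>0$. Define

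$$Z(t,w)=2\int_{f(x)<t}dx\,b(x)\int(w-s)_+\,d\nu_x(s).\tag{20}$$

By (19), $b$ vanishes almost everywhere on intervals where $f$ is constant. Hence, at $t=f(r)$ and $w=1/y$, we have $\partial_wZ=2\int_0^rb(x)P(x,y)dx$. Using (19) again,

$$\partial_wZ=\begin{cases}2q(r)P(r,y)\ \ge\ 2t^2w,& y\ge r,\\[2pt] 2q(y)+2\int_y^rb\ \le\ 2t^2w,& y\le r.\end{cases}$$

Thus $t^2w^2-Z(t,w)$ is minimized over $w$ at $w=1/r$. Call the minimum $A(t)$. It is bounded, since $0\le Z(f,1/r)\le2f^2/r^2$.

The functions $a$ and $f$ have the same distribution, so $A(a)$ and $A(f)$ have equal integrals over $B_R$. The left side of (17) is therefore at least

$$\int_{B_R}\big[Z(a,w)-Z(f,1/r)\big].$$

The integrand vanishes outside $B_R$, so (18) and (20) bound this from below by $-4\pi\int b\,(p-x)\,dx$. Finally, $b\le f'^2$ proves (17), and with it (16).

*Axial symmetry.* Consider a smooth field in $B_R$ whose components are nonzero almost everywhere and whose boundary values are $\Psi[1_S\vartheta]$. Let $f_e$ be the nondecreasing rearrangement of $a_e=\min(|\psi_e|,\rho_e)$, and put $F_e=f_ee^{in_e\vartheta}$.

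Apply (16) to the crossing components, normalized by $\rho_e$ and conjugated if $n_e=-1$. Apply the ordinary Pólya–Szegő inequality to the others, and (8) to the potential. Rearrangement preserves the integrals of the quadratic and quartic terms of $v$. For each cubic term, write the three amplitudes as integrals over their levels $t_i\in(0,\rho_i)$, and put $L_i=\{a_i\le t_i\}$. The result is

$$\begin{aligned}\int_{B_R}[\mathcal H(\psi)-\mathcal H(F)]\ \ge\ &\sum_e\frac{\Lambda_e}2\int|\nabla(|\psi_e|-\rho_e)_+|^2+\sum_{e\ \rm crossing}\frac{\Lambda_e\rho_e^2}2\int D_e\,dt\\&+2\sum_Tg_T\int d^3t\,\Big(|L_1\cup L_2\cup L_3|-\max_i|L_i|\Big).\end{aligned}\tag{21}$$

All three terms on the right are nonnegative.

Let $\varepsilon(R)+\kappa_S\ln R$ be the infimum of the energy in $B_R$ over fields of the form (7) with $f_e\ge0$ and $f_e(R)=\rho_e$. Extending such a field by $\Psi[1_S\vartheta]$ shows that $\varepsilon(R)$ is nonincreasing.

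Now take a stable vortex $\psi$ and the radii $R_k$, on which $\eta\to0$. Stability and the inward interpolation (12) give

$$E(R_k)-\kappa_S\ln R_k\le\varepsilon(R_k/2)+o(1).\tag{22}$$

By (6), $\varepsilon$ is bounded below and so has a finite limit.

Use the outward interpolation to extend $\psi$ from $B_{R_k}$ to $B_{2R_k}$, smoothing the seam at cost $o(1)$. By (22), the extended field exceeds the axisymmetric infimum by at most $o(1)$. After a global rotation, (21) applies to it, and the right side tends to zero.

For each fixed level $t<\rho_e$ and large $k$, the extension leaves the set $\{|\psi_e|\le t\}$ unchanged. Hence all three terms of (21) vanish for $\psi$ itself on the whole plane. We use them in turn.

The first term gives $|\psi_e|\le\rho_e$.

The second shows that the sublevel sets of each crossing amplitude are discs. Over an interval of regular values, the gradient has constant magnitude on each bounding circle, so these circles are concentric. By analyticity, $|\psi_e|^2$ is radial everywhere and strictly increasing.

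The third shows that two amplitudes in a common triple never order two points oppositely. If they did, $L_1\setminus L_2$ and $L_2\setminus L_1$ would both contain fixed discs for an open set of $(t_1,t_2)$. Since $|L_3|\to0$ as $t_3\to0$, the integral would be positive.

It follows that any amplitude sharing a triple with a crossing one is radial about the same center, and nondecreasing. The crossing pairs are connected to one another through triples, and every other pair shares a triple with a crossing pair. So all amplitudes have a common center. By analyticity, they are positive away from it.

Move the origin to this center and choose the radii $R_k$ anew. Then $\psi_e=f_e(r)e^{i(n_e\vartheta+\xi_e)}$, with single-valued $\xi_e$. Removing the phases $\xi_e$ lowers the energy in $B_{R_k}$ by

$$\int_{B_{R_k}}\Big[\sum_e\frac{\Lambda_e}{2}f_e^2|\nabla\xi_e|^2+2\sum_Tg_Tf_{\alpha\beta}f_{\beta\gamma}f_{\gamma\alpha}(1-\cos\Phi_T)\Big].$$

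The resulting field extends axisymmetrically to $B_{2R_k}$ at cost $\kappa_S\ln2+o(1)$. By (22), the displayed integral is $o(1)$, so its integrand vanishes. The $\xi_e$ are thus constants with $\Phi_T=0$, which is a global rotation. This proves (ii).

*Existence and uniqueness.* Minimize the energy in $B_R$ among all fields with boundary values $\Psi[1_S\vartheta]$. A minimizer exists by the direct method. It is smooth up to the boundary and analytic inside. By (21), its rearrangement $F^R$ is also a minimizer.

The interior bounds give a subsequence of $F^R$ converging locally in $C^2$ as $R\to\infty$. The limit has the form (7). It is stable, since the minimizing inequality for any compactly supported change passes to the limit. Its crossing components vanish at the origin, so it is not a ground state. By (i), it is a vortex of charge $1_S$. This proves (iii).

For (iv), let $f$ and $\tilde f$ be two sets of profiles, and put $d_e=|n_e|\in\{0,1\}$. The function $f_e/r^{d_e}$ is smooth and radial in $2+2d_e$ dimensions. Equation (3) and the strong maximum principle make it positive at the origin too. Consequently $f^\lambda(r)=\lambda f(\lambda r)$ exceeds $\tilde f$ for large $\lambda$.

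For $\lambda\ge1$ and $m_e\le0$,

$$\begin{aligned}\frac{\Lambda_e}2\Big(\Delta-\frac{d_e}{r^2}\Big)f_e^\lambda&=\lambda^2m_ef_e^\lambda+U_e(f_e^\lambda)^3-\lambda\sum g f_{e'}^\lambda f_{e''}^\lambda\\&\le m_ef_e^\lambda+U_e(f_e^\lambda)^3-\sum g f_{e'}^\lambda f_{e''}^\lambda.\end{aligned}\tag{23}$$

Let $\lambda_*$ be the least $\lambda\ge1$ with $f^\lambda\ge\tilde f$, and suppose $\lambda_*>1$. Subtract the equation for $\tilde f$. The nonnegative function $z_e=(f_e^{\lambda_*}-\tilde f_e)/r^{d_e}$ then satisfies $\Delta z_e\le Cz_e$ in $2+2d_e$ dimensions.

Since $f_e^{\lambda_*}/\tilde f_e\to\lambda_*>1$ at infinity, $z_e$ is not identically zero, and hence is positive everywhere. The ratio $f_e^{\lambda_*}/\tilde f_e$ is therefore bounded away from 1, and $\lambda_*$ can be decreased, a contradiction. So $f\ge\tilde f$. Exchanging the two completes the proof.

*Line tensions and decay channels.* For permutation-symmetric couplings,

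$$\kappa_S=\kappa\,|S|\,(N-|S|),\qquad \kappa=\pi\Lambda\rho^2.\tag{24}$$

The known vortices have $|S|=1$ or $N-1$. The simplest new one is $(1,1,0,0)$. Its tension is $4\kappa$, compared with $6\kappa$ for its two separated constituents.

For any charge $n$, the minimum energy in $B_R$ with boundary values $\Psi[n\vartheta]$ is

$$\tau(n)\ln R+O(1).\tag{25}$$

The upper bound is the trial field built from (13). For the lower bound, note that $W\ge c\sum_e(|\psi_e|^2-\rho_e^2)^2$ and apply the scalar bound of Ref. [18] to each component. That bound states that, for $u=e^{id\vartheta}$ on $\partial B_R$,

$$\int_{B_R}\Big[\tfrac12|\nabla u|^2+c(1-|u|^2)^2\Big]\ge\pi|d|\ln R-C.$$

A collection of stable vortices with total charge $n$ has total tension $\tau(n)$ only if their windings never cancel on any pair. This forces their sets to be nested, so (13) is the unique optimal decay channel. For example, $(2,1,0,0)$ has $Q=11\kappa$. Its optimal products are $(1,1,0,0)$ and $(1,0,0,0)$, with total tension $7\kappa$. Three elementary vortices would cost $9\kappa$.

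*Persistent counterflow.* The same charges appear in a thin ring threaded by component-dependent fluxes $2\pi A_\alpha$. In the London limit, the energy of winding $n$ is proportional to $Q(n-A)$. The unwound state is a ground state precisely when

$$2\sum_{\alpha\in S,\ \beta\notin S}\kappa_{\alpha\beta}(A_\alpha-A_\beta)\le\kappa_S\quad\text{for all }S.\tag{26}$$

Necessity follows by taking $n=1_S$. Sufficiency follows by summing over the sets (13) and using $\tau\le Q$.

The region (26) is a Voronoi cell with the combinatorial type of a permutohedron [8]. It has one facet for each stable charge: at $A=1_S/2$, only $n=0$ and $n=1_S$ are ground states. For $N=4$, its eight hexagonal faces belong to the known vortices and antivortices, and its six quadrilateral faces to the new ones. Crossing a quadrilateral face changes two windings at once relative to the other two, which offers a direct signature of the additional flavors.

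*Concluding remarks.* The count $2^{N-1}-1$ is the largest allowed by any positive stiffness matrix with $N-1$ Goldstone modes. This is Voronoi's parity argument [8]. If nonzero charges $n$ and $n'\ne\pm n$ agree modulo 2 and $Q(n')\le Q(n)$, then $n$ splits into $(n\pm n')/2$ at no cost in tension. An even charge splits into its halves. Each nonzero parity class therefore holds at most one strictly bound flavor, and the Borromean fluid fills every class.

The theorem also covers the doped model of Ref. [4], if the single-component fields have standard Gross–Pitaevskii terms and positive locking couplings. One treats them as $\psi_{\alpha0}$ for an extra component $0$. Its nondegenerate fully superfluid state then has $2^N-1$ stable flavors.

For nearly symmetric couplings, the $N$ known vortices remain the lightest, so the theory of the two-dimensional transition [5,6] is unaffected. With strong asymmetry this can change. For $N=4$, take $\kappa_{12}=\kappa_{34}>2\kappa$ and all other $\kappa_e=\kappa$. The new vortex $(1,1,0,0)$ is then the lightest of all.

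Our results concern the classical field theory. They do not exclude metastable solutions, which a finite perturbation could destroy. When some $m_e>0$, the charges, existence, and axial symmetry are established, but uniqueness of the radial profile remains open.

**References**

[1] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003).

[2] E. Blomquist, A. Syrwid, and E. Babaev, Phys. Rev. Lett. **127**, 255303 (2021).

[3] E. Babaev and B. Svistunov, Phys. Rev. Lett. **133**, 026001 (2024).

[4] A. Kuklov, L. Radzihovsky, and B. Svistunov, Phys. Rev. B **113**, L060504 (2026); arXiv:2507.21766.

[5] A. Golic, I. Timoshuk, E. Babaev, and B. Svistunov, Phys. Rev. Research **7**, 013053 (2025).

[6] A. Golic, I. Timoshuk, A. Samoilenka, E. Babaev, and B. Svistunov, arXiv:2609.15259.

[7] L. A. Melnikovsky, arXiv:2310.20016.

[8] J. H. Conway and N. J. A. Sloane, Proc. R. Soc. London A **436**, 55 (1992).

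[9] I. Shafrir, C. R. Acad. Sci. Paris, Sér. I **318**, 327 (1994).

[10] E. Sandier, Proc. R. Soc. Edinburgh A **128**, 349 (1998).

[11] P. Mironescu, C. R. Acad. Sci. Paris, Sér. I **323**, 593 (1996).

[12] H.-G. Chen, Y. Liu, J. Wei, and W. Yang, arXiv:2608.15957.

[13] R. Ignat and L. Nguyen, arXiv:2609.35398.

[14] K. Murakami, arXiv:2612.37158.

[15] S. Alama, L. Bronsard, and P. Mironescu, arXiv:1211.5657.

[16] A. Monteil, R. Rodiac, and J. Van Schaftingen, arXiv:2008.13512.

[17] R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); E. Sandier, J. Funct. Anal. **152**, 379 (1998).

[18] F. Bethuel, H. Brezis, and F. Hélein, *Ginzburg–Landau Vortices* (Birkhäuser, Boston, 1994).
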